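# Tile digit sets with prime determinant and the existence of Haar bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an expanding integer matrix with $|\det A|$ prime. Lagarias and Wang proved in 1996 that, under an extra hypothesis on $A$, every tile digit set is standard, and they left the general case open. We prove the statement with no extra hypothesis. The main tool is that, in every dimension, the zeros of the mask polynomial contain a finite blocking of a tree of characters. This also yields all tile digit sets when $|\det A|$ is $4$ or a product of two distinct primes. We then determine which matrices admit a Haar wavelet basis, and construct for every $b\ge2$ a matrix with $|\det A|=b$ that admits none.

## 1. Introduction

Let $A$ be an $s\times s$ integer matrix whose eigenvalues all lie outside the closed unit disc, and put $b=|\det A|$. Let $\mathcal D\subset\mathbb Z^s$, with $0\in\mathcal D$ and $\#\mathcal D=b$. The compact set
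$$T=T(A,\mathcal D)=\Big\{\sum_{j\ge1}A^{-j}d_j:\ d_j\in\mathcal D\Big\}$$
satisfies $AT=T+\mathcal D$. When its Lebesgue measure $\mu(T)$ is positive, $T$ is a *self-affine tile* and $\mathcal D$ is a *tile digit set*. Every complete residue system of $\mathbb Z^s/A\mathbb Z^s$ is a tile digit set [B].

Write $\mathbb Z[A,\mathcal D]$ for the smallest $A$-invariant subgroup containing $\mathcal D$, and call $\mathcal D$ *primitive* if this group is $\mathbb Z^s$. For a tile digit set the group has full rank, so a change of basis makes $\mathcal D$ primitive. A tile digit set is *standard* if it is a complete residue system after this change.

Our first question is whether all tile digit sets are standard when $b=p$ is prime. Kenyon [K] proved this on the line. Lagarias and Wang [LW1] proved it when $p\mathbb Z^s\not\subset A^2\mathbb Z^s$, and left open whether that hypothesis is needed. He and Lau [HL] proved it when $\mathcal D$ spans $\mathbb R^s$, which forces $s<p$. Neither result covers, for example, the companion matrix of $x^s-p$ with $s\ge p\ge3$. We settle the question.

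**Theorem 1.1.** *Let $|\det A|$ be prime and let $\Lambda=\mathbb Z[A,\mathcal D]$. Then $\mathcal D$ is a tile digit set if and only if it is a complete residue system of $\Lambda/A\Lambda$. In that case $T(A,\mathcal D)$ tiles $\mathbb R^s$ by the lattice $\Lambda$.*

The method also reaches determinants for which nonstandard digit sets exist. On the line, the next theorem is due to Lau and Rao [LR] for $b=pq$, and to [LW1] for $b=4$. An and Lau [AL] treated the planar matrices $pI$.

**Theorem 1.2.** *Let $b=4$, or $b=pq$ with $p,q$ distinct primes. A primitive $\mathcal D$ is a tile digit set if and only if*
$$\mathcal D=\bigcup_{a\in\mathcal E}(a+A^k\mathcal F_a), \tag{1.1}$$
*where $k\ge0$ and, for some lattice $L$ with $A\mathbb Z^s\subsetneq L\subsetneq\mathbb Z^s$, the set $\mathcal E$ is a complete residue system of $\mathbb Z^s/L$ and each $\mathcal F_a$ is one of $L/A\mathbb Z^s$.*

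The proofs build on two ideas of Lai, Lau and Rao. On the line, they characterized tile digit sets by finite *blockings* in a tree of cyclotomic polynomials [LLR1]. In [LLR2] they showed that every tile digit set tiles $\mathbb Z^s$, using the set $\mathcal B$ of integer points in a suitable translate of $T$.

We use the second idea to carry the first to $\mathbb R^s$. The obstacle is that a polynomial in several variables can vanish at infinitely many vertices of the tree. However, the same set $\mathcal B$ works at every level. Its mask polynomial must vanish along any path that avoids the zeros of the mask polynomial of $\mathcal D$, and the Zariski closure of such a path gives a contradiction (Theorem 2.3).

Related vanishing criteria were found by Protasov [P] for refinement equations on the line, and by Streck [S] for self-similar measures with algebraic ratio. General structure theorems for tile digit sets appear in [LiR] and in the recent preprint [AH], which also treats periodicity of tilings. We know only part of [AH], and the case of Theorem 2.3 that concerns tiles may overlap with it.

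Our second question is when the tiling lattice can be $\mathbb Z^s$ itself. We say that $A$ *admits a Haar basis* if $\mu(T(A,\mathcal D))=1$ for some complete residue system $\mathcal D$. Gröchenig and Madych [GM] showed that these tiles give the wavelet bases of Haar type with dilation $A$, and raised the question of their existence.

Lagarias and Wang [LW3] showed that a primitive complete residue system is necessary, and that one exists if $b>s$ or $s\le3$. For $b=2$ they showed that it is also sufficient. Potiopa found a $4\times4$ matrix with $b=2$ and no Haar basis (see the addendum to [LW3]). We decide all the remaining cases.

**Theorem 1.3.** *Let $b\ge3$. Then $A$ admits a Haar basis if and only if, for every prime $\ell$, every eigenspace of $A \bmod \ell$ over $\overline{\mathbb F}_\ell$ has dimension less than $b$.*

**Theorem 1.4.** *(i) For every $b\ge2$ there is an expanding integer matrix of size $2^{b-1}(2^b-b)$, with $|\det A|=b$, that admits no Haar basis.*

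*(ii) If $b\ge4\sqrt s\,\log_2(4s)$, then $A$ admits a Haar basis.*

We know of no earlier example as in (i) with $b>2$.

Section 2 proves the blocking theorem, and Section 3 deduces Theorems 1.1 and 1.2. Sections 4 and 5 prove Theorems 1.3 and 1.4, using the lattice tiling theorem of [LW2] and some commutative algebra. Section 6 describes what remains open.

## 2. Blockings in the character tree

A *character* is a homomorphism $\chi:\mathbb Z^s\to\mathbb C^\times$. The characters form the algebraic torus $(\mathbb C^\times)^s$, with identity $\mathbf 1$. The map $\sigma\chi=\chi\circ A$ is a surjective endomorphism whose kernel has order $b$. The *level* of $\chi$ is the least $k$ with $\sigma^k\chi=\mathbf 1$.

The characters of finite level form a tree with root $\mathbf 1$, in which the parent of $\chi\ne\mathbf 1$ is $\sigma\chi$. A *path* is a sequence $(\chi_k)_{k\ge1}$ in which $\chi_k$ has level $k$ and $\sigma\chi_{k+1}=\chi_k$. A *blocking* is a finite set of vertices meeting each path exactly once.

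The *mask polynomial* of a finitely supported function $c:\mathbb Z^s\to\mathbb C$ is the Laurent polynomial
$$P_c(\chi)=\sum_d c(d)\chi(d).$$
For a finite set $\mathcal E$ we write $P_{\mathcal E}=P_{1_{\mathcal E}}$.

We consider compactly supported functions $\phi\in L^1(\mathbb R^s)$ with
$$\phi(x)=\sum_d c(d)\,\phi(Ax-d)\quad\text{a.e.},\qquad \int\phi=1. \tag{2.1}$$
Integration gives $\sum c(d)=b$. If $T$ is a tile, comparison of measures shows that the sets $T+d$, $d\in\mathcal D$, are essentially disjoint. Hence (2.1) holds with $c=1_{\mathcal D}$ and $\phi=1_T/\mu(T)$.

**Lemma 2.1.** *Suppose (2.1) holds. Then*
$$\sum_{z\in\mathbb Z^s}\phi(x+z)=1\quad\text{a.e.} \tag{2.2}$$
*Moreover, there is a Laurent polynomial $Q$ with $Q(\mathbf 1)=1$ such that, for every $k\ge1$ and every $\chi$ of level $k$,*
$$Q(\chi)\prod_{j=0}^{k-1}P_c(\sigma^j\chi)=0. \tag{2.3}$$

**Proof.** Equation (2.1) gives $\widehat\phi(A^{\mathsf T}z)=\widehat\phi(z)$ for $z\in\mathbb Z^s$. Iterating and applying the Riemann–Lebesgue lemma, we get $\widehat\phi(z)=0$ for $z\ne0$. This is (2.2).

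Iteration of (2.1) gives $\phi(x)=\sum_d c_k(d)\phi(A^kx-d)$, where $P_{c_k}(\chi)=\prod_{j<k}P_c(\sigma^j\chi)$. Substituting into (2.2), we obtain
$$\sum_{z\in\mathbb Z^s}\sum_d c_k(d)\,\phi(y+A^kz-d)=1\quad\text{for a.e. }y.$$
Fix $y$ such that this identity holds at every point of $y+\mathbb Z^s$ for every $k\ge0$. The function $\beta(w)=\phi(y+w)$ on $\mathbb Z^s$ has finite support, and $c_k*\beta$ sums to $1$ on each coset of $A^k\mathbb Z^s$.

Put $Q=P_\beta$. The case $k=0$ gives $Q(\mathbf 1)=1$. A character of level $k\ge1$ is a nontrivial character of $\mathbb Z^s/A^k\mathbb Z^s$, so $P_{c_k}(\chi)Q(\chi)=0$. $\square$

For a tile, $\beta$ is a multiple of the indicator function of $\mathcal B=(T-y)\cap\mathbb Z^s$, as in [LLR2].

**Lemma 2.2.** *The Zariski closure of any path contains $\mathbf 1$.*

**Proof.** Let $Y$ be the closure of a path $(\chi_k)$. By continuity, $\sigma(Y)\subset Y\cup\{\mathbf 1\}$. Since $Y$ is infinite, it has an irreducible component $C$ of positive dimension. Since the path is dense in $Y$, some $\chi_k$ lies in $C$.

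The morphism $\sigma$ is finite, because $\mathbb C[\mathbb Z^s]$ is a finitely generated module over $\mathbb C[A\mathbb Z^s]$. Thus $\sigma(C)$ is closed, irreducible and of positive dimension. It lies in $Y\cup\{\mathbf 1\}$, and therefore in $Y$. Repeating the argument gives $\sigma^k(C)\subset Y$. In particular, $\mathbf 1=\sigma^k\chi_k\in Y$. $\square$

**Theorem 2.3.** *If (2.1) has a compactly supported integrable solution, then the zeros of $P_c$ contain a blocking. The converse holds when $c\ge0$ and $\sum c(d)=b$. In particular, $\mathcal D$ is a tile digit set if and only if every path contains a zero of $P_{\mathcal D}$.*

**Proof.** If some path contained no zero of $P_c$, then $Q$ would vanish on it by (2.3). Lemma 2.2 would give $Q(\mathbf 1)=0$, a contradiction. So every path contains a zero. By König's lemma the first zeros on the paths form a finite set, which is a blocking.

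For the converse, suppose every path contains a zero. Let $\nu$ be the law of $\sum_{j\ge1}A^{-j}d_j$, where the $d_j$ are independent with distribution $c/b$. For $z\in\mathbb Z^s$,
$$\widehat\nu(z)=\prod_{j\ge1}b^{-1}P_c(\chi_j),\qquad \chi_j(d)=e^{-2\pi i\langle z,A^{-j}d\rangle}.$$
If $z\ne0$, the nontrivial terms of $(\chi_j)$ form a path, so $\widehat\nu(z)=0$. Thus $\nu$ projects to Lebesgue measure on $\mathbb R^s/\mathbb Z^s$. It follows that $\nu$ is absolutely continuous, and its density solves (2.1). When $c=1_{\mathcal D}$, the measure $\nu$ is supported on $T$, so $\mu(T)>0$. $\square$

## 3. Tile digit sets for $b=p$, $pq$ and $4$

Let $\Gamma$ be the group of characters of finite level, and let $\Gamma(k)$ consist of those of level at most $k$. Then $\Gamma$ is the product of its primary components $\Gamma_p$, $p\mid b$, and $\sigma$ maps each component onto itself.

Put $\Gamma_p(k)=\Gamma_p\cap\Gamma(k)$, and let $L_p$ be the common kernel of the characters in $\Gamma_p(1)$. We have $A\mathbb Z^s\subset L_p\subsetneq\mathbb Z^s$, so $L_p$ is $A$-invariant. A primitive digit set therefore meets at least two cosets of $L_p$.

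The *classes* of $\mathcal D$ modulo a lattice are its nonempty intersections with the cosets of that lattice.

**Lemma 3.1.** *Let $\mathcal D$ be a tile digit set, and let $(\Delta,L)$ be either $(\Gamma,A\mathbb Z^s)$ or $(\Gamma_p,L_p)$. Then either all cosets of $L$ contain equally many digits, or there is $\chi\in\Delta$ with $P_{\mathcal C}(\chi)=0$ for every class $\mathcal C$ modulo $L$.*

**Proof.** Call a vertex *live* if neither it nor any of its ancestors is a zero of $P_{\mathcal D}$. By Theorem 2.3 there are finitely many live vertices.

If the first alternative fails, then $\Delta$ contains a live vertex of level $1$. Choose a live vertex of $\Delta$ of greatest level, and a preimage $\chi\in\Delta$ of it. Then
$$0=P_{\mathcal D}(\chi\gamma)=\sum_{\mathcal C}P_{\mathcal C}(\chi)\,\gamma(\mathcal C)$$
for every $\gamma\in\Delta\cap\Gamma(1)$, where $\gamma(\mathcal C)$ is the constant value of $\gamma$ on $\mathcal C$. These $\gamma$ are all the characters of $\mathbb Z^s/L$, so Fourier inversion gives the claim. $\square$

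We need two published results. The first is due to de Bruijn [dB]. The second is the part of the quasi-product theorem of Lagarias and Wang [LW2, Theorem 6.1] that we use.

**Theorem 3.2** ([dB]). *Let a finite multiset of roots of unity have sum zero. If their orders involve only the primes $p$ and $q$, the multiset splits into vertex sets of regular $p$-gons and regular $q$-gons. If their orders are powers of $p$, only $p$-gons occur.*

**Theorem 3.3** ([LW2]). *Let $\mathcal D$ be a primitive complete residue system with $\mu(T)>1$. Then there is an $A$-invariant subspace $W$, with $0\ne W\subsetneq\mathbb Q^s$, such that each coset of $W$ meeting $\mathcal D$ contains $|\det(A|_W)|\ge2$ digits.*

By (2.2), the measure of a tile is a positive integer, and a tile of measure $1$ tiles by $\mathbb Z^s$.

**Proof of Theorem 1.1.** Let $b=p$. Each irreducible factor of the characteristic polynomial has constant term of modulus at least $2$, so that polynomial is irreducible. Hence $\Lambda$ has full rank, and we may assume $\Lambda=\mathbb Z^s$.

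If $\mathcal D$ is a complete residue system, all vertices of level $1$ are zeros of $P_{\mathcal D}$, so $T$ is a tile. There is no proper nonzero invariant subspace of $\mathbb Q^s$, so $\mu(T)=1$ by Theorem 3.3.

Suppose instead that $\mathcal D$ is a tile digit set but not a complete residue system. By Lemma 3.1 and Theorem 3.2, the size of each class modulo $A\mathbb Z^s$ is divisible by $p$. There is then only one class, contrary to primitivity. $\square$

**Proof of Theorem 1.2.** Suppose $\mathcal D$ has the form (1.1), and let $(\chi_j)$ be a path. If $\chi_1$ is trivial on $L$, then $P_{\mathcal D}(\chi_1)=[L:A\mathbb Z^s]\,P_{\mathcal E}(\chi_1)=0$. Otherwise
$$P_{\mathcal D}(\chi_{k+1})=\sum_{a\in\mathcal E}\chi_{k+1}(a)P_{\mathcal F_a}(\chi_1)=0.$$
So $\mathcal D$ is a tile digit set by Theorem 2.3.

A complete residue system has the form (1.1) with $k=0$. From now on, let $\mathcal D$ be a primitive tile digit set that is not a complete residue system. Put $G=\mathbb Z^s/A\mathbb Z^s$.

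**Case 1: $b=pq$.**

*Step 1: the classes.* By Lemma 3.1 and Theorem 3.2, every class modulo $A\mathbb Z^s$ has size $ip+jq$ with $i,j\ge0$. Summing over the classes gives $pq=Ip+Jq$, which forces $I=0$ or $J=0$. After interchanging $p$ and $q$ if necessary, all these sizes are multiples of $q$. The same then holds for the classes modulo $L_p$.

Apply Lemma 3.1 to $(\Gamma_p,L_p)$. Its second alternative would make the sizes of the classes modulo $L_p$ divisible by $p$ as well. There would be only one class, which is impossible.

Hence there are $p$ classes $\mathcal D_1,\dots,\mathcal D_p$ modulo $L_p$. Each has $q$ elements and lies in a single coset of $A\mathbb Z^s$. Choose $a_i\in\mathcal D_i$, and put
$$V=\bigcup_i(\mathcal D_i-\mathcal D_i)\setminus\{0\}\subset A\mathbb Z^s.$$

*Step 2: extending a path.* Let $\xi\in\Gamma$ satisfy the condition
$$\xi(v)\text{ is not a primitive $q$-th root of unity, for some }v\in V. \tag{3.1}$$
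We claim the following about the coset $\xi\Gamma(1)$.

(a) It contains a non-zero of $P_{\mathcal D}$ with the same $q$-component as $\xi$.

(b) It contains two non-zeros of $P_{\mathcal D}$ with different $p$-components.

By Theorem 3.2, $P_{\mathcal D_i}(\xi)=0$ only if $\xi$ maps $\mathcal D_i$ onto a regular $q$-gon. So (3.1) implies that the numbers $S_i=P_{\mathcal D_i}(\xi)$ are not all zero. For $\gamma\in\Gamma(1)$ we have
$$P_{\mathcal D}(\xi\gamma)=\sum_{i=1}^pS_i\,\gamma(a_i). \tag{3.2}$$
The $a_i$ are distinct modulo $L_p$, so (3.2) cannot vanish on all of $\Gamma_p(1)$. This proves (a).

The right side of (3.2) is the Fourier transform of a nonzero function on $G$ supported on the images of the $a_i$. If (b) failed, this transform would be supported on one coset of $\Gamma_q(1)$. The support of the function would then be a union of cosets of $L_q/A\mathbb Z^s$, a group of order $p$. All the $a_i$, and hence all the digits, would be congruent modulo $L_q$. This contradicts primitivity and proves (b).

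*Step 3: valuations.* For $r\in\{p,q\}$ and $v\in\mathbb Z^s$, put
$$\nu_r(v)=\sup\{t:\ \chi(v)=1\text{ for all }\chi\in\Gamma_r(t)\}.$$
Then $\nu_r(Av)=\nu_r(v)+1$, and $v\in A^k\mathbb Z^s$ exactly when $\nu_p(v),\nu_q(v)\ge k$. In particular, both valuations are at least $1$ on $V$.

If $t=\nu_r(v)$ is finite, evaluation at $v$ factors through $\sigma^t$. That is,
$$\chi(v)=e_{r,v}(\sigma^t\chi)\qquad(\chi\in\Gamma_r) \tag{3.3}$$
for a homomorphism $e_{r,v}:\Gamma_r\to\mathbb C^\times$. By the maximality of $t$, it maps $\Gamma_r(1)$ bijectively onto the $r$-th roots of unity.

*Step 4: $\nu_q$ is finite and constant on $V$.* Let $k=\min_V\nu_q$, and suppose the assertion fails. We first construct a path $(\psi_j)$ in $\Gamma_q$ all of whose terms satisfy (3.1).

If $k=\infty$, any path in $\Gamma_q$ will do. Otherwise take $v,v'\in V$ with $\nu_q(v)=k<\nu_q(v')$, and choose any $\psi_1\in\Gamma_q$ of level $1$. For $j\ge2$, the values of $e_{q,v}$ on the preimages of $\psi_{j-1}$ in $\Gamma_q$ fill a coset of the group of $q$-th roots of unity. We can thus choose $\psi_j$ so that $e_{q,v}(\psi_j)$ is not a primitive $q$-th root of unity. Then $\psi_j(v')=1$ for $j\le k+1$, and $\psi_j(v)=e_{q,v}(\psi_{j-k})$ for $j\ge k+2$. So every $\psi_j$ satisfies (3.1).

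Every character in $\Gamma$ with $q$-component $\psi_j$ also satisfies (3.1). Starting from $\xi_0=\mathbf 1$, we may therefore use (a) to choose a preimage $\xi_j$ of $\xi_{j-1}$ with $q$-component $\psi_j$ and $P_{\mathcal D}(\xi_j)\ne0$. The resulting path contradicts Theorem 2.3.

*Step 5: $\nu_p>k$ on $V$.* Suppose $v\in V$ has $t=\nu_p(v)\le k$. Starting from $\xi_0=\mathbf 1$, we construct non-zeros $\xi_j$ of $P_{\mathcal D}$ with $\sigma\xi_j=\xi_{j-1}$, whose $p$-components $\chi_j$ satisfy $e_{p,v}(\chi_j)\ne1$.

Let $\xi$ be a preimage of $\xi_{j-1}$. If $j\le t$, then $\xi(v)=1$. If $j>t$, then by (3.3) the $p$-component of $\xi(v)$ is $e_{p,v}(\chi_{j-t})\ne1$. In both cases (3.1) holds. Since $e_{p,v}$ is injective on $\Gamma_p(1)$, one of the two non-zeros given by (b) can serve as $\xi_j$. As $\xi_1\ne\mathbf 1$, we again obtain a path without zeros, a contradiction.

Steps 4 and 5 give $V\subset A^kL_p\setminus A^{k+1}\mathbb Z^s$. Hence each $A^{-k}(\mathcal D_i-a_i)$ is a complete residue system of $L_p/A\mathbb Z^s$. This is (1.1) with $L=L_p$.

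**Case 2: $b=4$.** By Lemma 3.1 and Theorem 3.2, the classes modulo $A\mathbb Z^s$ have even size. By primitivity,
$$\mathcal D=\{0,v\}\cup\{a,a+v'\},\qquad v,v'\in A\mathbb Z^s\setminus\{0\},$$
where $a$ generates $G$. Write $v=A^tw$ and $v'=A^{t'}w'$ with $w,w'\in\mathbb Z^s\setminus A\mathbb Z^s$. For $\gamma\in\Gamma(1)$,
$$P_{\mathcal D}(\xi\gamma)=1+\xi(v)+\gamma(a)\xi(a)\big(1+\xi(v')\big).$$
So the coset $\xi\Gamma(1)$ contains at most one zero, unless $\xi(v)=\xi(v')=-1$. Also, at most two of its four members take the value $-1$ at $w$.

Start with $\xi_1\in\Gamma(1)$ satisfying $\xi_1(a)=i$, which is not a zero. For $j\ge2$, choose as long as possible a preimage $\xi_j$ of $\xi_{j-1}$ with $P_{\mathcal D}(\xi_j)\ne0$ and $\xi_j(w)\ne-1$. By Theorem 2.3 this becomes impossible at some $j$. The preimages $\xi$ of $\xi_{j-1}$ then satisfy $\xi(v)=\xi(v')=-1$.

Now $\xi(v)=1$ if $j\le t$, and $\xi(v)=\xi_{j-t}(w)$ if $j>t$. Hence $j=t+1$ and $\xi_1(w)=-1$, so that $w=2a$ in $G$. From $\xi(v')\ne1$ we get $t'\le t$. The same argument with $v'$ in place of $v$ gives $t\le t'$ and $w'=2a$ in $G$. This is (1.1) with $k=t$ and $L=A\mathbb Z^s+2\mathbb Z^s$. $\square$

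## 4. Digit sets of Haar bases

We use three invariants of $A$:

- $g(A)$ is the least number of generators of $\mathbb Z^s$ as a $\mathbb Z[A]$-module;
- $\kappa(A)$ is the largest dimension of an eigenspace of $A\bmod\ell$ over $\overline{\mathbb F}_\ell$, taken over all primes $\ell$;
- $l$ is the length of $\mathbb Q^s$ as a $\mathbb Q[A]$-module.

Each composition factor contributes a factor at least $2$ to $b$, so $2^l\le b$.

An *elementary operation* on a tuple in an $R$-module replaces one entry $d_i$ by $d_i+rd_j$, where $j\ne i$ and $r\in R$. The next lemma is a module version of a familiar fact about Nielsen moves.

**Lemma 4.1.** *Let $N$ be a module of length $n<k$ over a commutative ring. Any two generating $k$-tuples of $N$ are connected by elementary operations.*

**Proof.** We use induction on $n$, the case $n=0$ being trivial. Let $N'$ be a simple submodule. Fix a tuple $(e_i)$ such that $e_1,\dots,e_{n-1}$ generate $N/N'$, the entry $e_n$ generates $N'$, and the later entries are zero. By induction, a given generating tuple $(d_i)$ can be transformed so that $d_i-e_i\in N'$ for all $i$.

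Now $d_n,\dots,d_k\in N'$. If these all vanish, the other entries generate $N$, and we can use them to make $d_n=e_n$. Otherwise one of them generates $N'$, and since $k>n$ we can again make $d_n=e_n$. Adding multiples of $d_n$ then corrects all the other entries. $\square$

**Theorem 4.2.** *The matrix $A$ admits a Haar basis if and only if $g(A)\le b-1$.*

**Proof.** Necessity is contained in [LW3], and we recall the reason. Applying (2.2) in a basis of $\Lambda=\mathbb Z[A,\mathcal D]$ shows that $\mu(T)$ is a multiple of $[\mathbb Z^s:\Lambda]$. So if $\mu(T)=1$, the $b-1$ nonzero digits generate the module $\mathbb Z^s$.

Conversely, put $k=b-1$, and let $d_1,\dots,d_k$ generate $\mathbb Z^s$ over $\mathbb Z[A]$. Their images generate the group $G=\mathbb Z^s/A\mathbb Z^s$. If $b=2$, then $\{0,d_1\}$ is a primitive complete residue system, and Theorem 1.1 finishes the proof.

Let $b\ge3$. The length of $G$ is at most $\log_2b<k$. By Lemma 4.1 over $\mathbb Z$, we may assume that $d_1,\dots,d_k$ represent the nonzero elements of $G$. Together with $d_0=0$ they form a primitive complete residue system. This property is preserved by the operations
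$$d_i\longmapsto d_i+A\,h(A)\,d_j,\qquad h\in\mathbb Z[x],\quad 1\le i\ne j\le k. \tag{4.1}$$
Let $\mathcal O\subset(\mathbb Q^s)^k$ be the orbit of our tuple under these operations, and let $Z$ be its Zariski closure in $(\mathbb Q^s)^k$.

The set $Z$ is invariant under (4.1). Replacing $h$ by $th$ moves a point of $Z$ along a line, and the point stays in $Z$ for all $t\in\mathbb Z$. It therefore stays in $Z$ for all $t\in\mathbb Q$. Since $A$ is invertible in $\mathbb Q[A]$, it follows that $Z$ is invariant under all elementary operations over $\mathbb Q[A]$. As $l<k$, Lemma 4.1 shows that $Z$ contains every $k$-tuple generating $\mathbb Q^s$ over $\mathbb Q[A]$.

Let $\pi$ be a partition of $\{0,\dots,k\}$ into blocks of size at least $2$. Let $U_\pi$ be the set of tuples $(x_1,\dots,x_k)$, with the convention $x_0=0$, whose differences within blocks generate $\mathbb Q^s$ over $\mathbb Q[A]$. This is a rank condition, so $U_\pi$ is Zariski open. There are at most $b/2$ blocks, so at least $b/2\ge l$ of these differences can be prescribed independently. Hence $U_\pi$ is nonempty.

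The finite intersection $U=\bigcap_\pi U_\pi$ is thus nonempty and open. It consists of generating tuples, so it lies in $Z$, and therefore it meets $\mathcal O$. Let $\mathcal D$ be the digit set given by a tuple in $U\cap\mathcal O$.

If $\mu(T)>1$, the cosets of the subspace $W$ in Theorem 3.3 define a partition $\pi$ as above. Its differences within blocks all lie in the proper submodule $W$, contrary to the definition of $U_\pi$. So $\mu(T)=1$. $\square$

**Proof of Theorem 1.3.** Forster's theorem [F] states that a finitely generated module $N$ over a commutative Noetherian ring $R$ can be generated by
$$\max_{\mathfrak p}\big(g_{\mathfrak p}+\dim R/\mathfrak p\big)$$
elements. Here $\mathfrak p$ runs over the primes in the support of $N$, and $g_{\mathfrak p}$ is the least number of generators of $N_{\mathfrak p}$.

Take $R=\mathbb Z[A]$ and $N=\mathbb Z^s$. As a $\mathbb Z[x]$-module, $N$ is the cokernel of $xI-A$. If $\mathfrak p$ contains a rational prime $\ell$, then $R/\mathfrak p$ is a finite field $\mathbb F_\ell(\lambda)$, and $g_{\mathfrak p}$ is the nullity of $\lambda I-A$ over that field. Every eigenvalue modulo $\ell$ arises in this way. For the other primes $\mathfrak p$ we have $\dim R/\mathfrak p=1$ and $g_{\mathfrak p}\le l$. Hence
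$$\kappa(A)\le g(A)\le\max\{\kappa(A),\,l+1\}.$$
For $b\ge3$ we have $l+1\le b-1$. So $g(A)\le b-1$ if and only if $\kappa(A)\le b-1$, and Theorem 4.2 applies. $\square$

## 5. Determinant and dimension

Both parts of Theorem 1.4 depend on how high a power of a maximal ideal $\mathfrak m\subset\mathbb Z[x]$ can contain an expanding polynomial. The local ring $\mathbb Z[x]_{\mathfrak m}$ is regular of dimension two, so
$$\dim_{\mathbb Z[x]/\mathfrak m}\mathfrak m^j/\mathfrak m^{j+1}=j+1. \tag{5.1}$$

**Proof of Theorem 1.4(i).** Put $a=2^b-b$ and
$$f_0(y)=y^a+y^{a-1}+\dots+y+b,\qquad f(x)=f_0\big(x^{2^{b-1}}\big).$$
We have $(1-y)f_0(y)=b-(b-1)y-y^{a+1}$. In the closed unit disc the right side vanishes only at $y=1$, and $f_0(1)=2^b\neq0$. So all roots of $f$ lie outside that disc.

Let $\mathfrak m=(2,x-1)$. In the cyclotomic factorization
$$x^{2^{b-1}}-1=\Phi_1(x)\Phi_2(x)\Phi_4(x)\cdots\Phi_{2^{b-1}}(x),$$
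each of the $b$ factors takes an even value at $1$, and so belongs to $\mathfrak m$. Since $f\equiv2^b$ modulo $x^{2^{b-1}}-1$, we obtain $f\in\mathfrak m^b$.

Let $N=\mathfrak m^{b-1}/(f)$. It has finite index in $\mathbb Z[x]/(f)$, so it is a free abelian group of rank $2^{b-1}a$. Let $A$ be the matrix of multiplication by $x$ on $N$. Its characteristic polynomial is $f$, so $A$ is expanding and $|\det A|=b$. By (5.1), the space $N/\mathfrak mN=\mathfrak m^{b-1}/\mathfrak m^b$ has dimension $b$. Thus $g(A)\ge b$, and Theorem 4.2 excludes a Haar basis. $\square$

For $b=2$ this construction recovers Potiopa's polynomial $x^4+x^2+2$. For $b=3$ it gives $x^{20}+x^{16}+x^{12}+x^8+x^4+3$.

**Proposition 5.1.** *Every expanding integer matrix satisfies*
$$\kappa(A)\le\log_2b+\sqrt{2s\,\log_2(4s)\,\log_2b}.$$

**Proof.** Conjugate $A$ over $\mathbb Z$ to block triangular form, with diagonal blocks $A_1,\dots,A_l$ having irreducible characteristic polynomials $f_i$. Put $s_i=\deg f_i$ and $b_i=|f_i(0)|\ge2$.

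Fix $\lambda\in\overline{\mathbb F}_\ell$. Let $\mathfrak m\subset\mathbb Z[x]$ be the kernel of evaluation at $\lambda$, and let $k_i$ be the nullity of $\lambda I-A_i$. The nullity of $\lambda I-A$ is at most $\sum k_i$.

Suppose $k_i\ge2$. Invertible row operations over $\mathbb Z[x]_{\mathfrak m}$ bring $k_i$ rows of $xI-A_i$ into the maximal ideal. Since powers of $\mathfrak m$ are $\mathfrak m$-primary, we get $f_i\in\mathfrak m^{k_i}$, and hence $f_i'\in\mathfrak m^{k_i-1}$. By (5.1),
$$2^{k_i(k_i-1)/2}\le\#\big(\mathbb Z[x]/\mathfrak m^{k_i-1}\big)\le\#\big(\mathbb Z[x]/(f_i,f_i')\big)=|\operatorname{disc}f_i|\le(s_ib_i^2)^{s_i}.$$
The last step is Hadamard's inequality for the Vandermonde matrix of the roots of $f_i$. As $\log_2b_i\ge1$, it follows that
$$k_i\le1+\sqrt{2s_i\log_2(4s)\log_2b_i}.$$
This bound is trivial when $k_i\le1$. Summing over $i$, and using $l\le\log_2b$ and the Cauchy–Schwarz inequality, we obtain the proposition. $\square$

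**Proof of Theorem 1.4(ii).** Put $u=\log_2(4s)\ge2$ and $b_0=4u\sqrt s$. Then
$$\log_2b_0=1+u/2+\log_2u\le3u/2,$$
so $2su\log_2b_0\le3su^2<b_0^2/4$. The function $b^2/\log_2b$ is increasing for $b\ge2$, so $2su\log_2b<b^2/4$ for all $b\ge b_0$. For these $b$ we also have $\log_2b\le b/2$. Proposition 5.1 now gives $\kappa(A)<b$, and Theorem 1.3 applies. $\square$

## 6. Some remarks

Theorems 1.1 and 1.2 describe, in particular, all integral self-affine tiles with at most seven digits, in every dimension. Lemma 3.1 also gives information for other determinants. For any $A$, a tile digit set in which one digit is alone in its class modulo $A\mathbb Z^s$ must be a complete residue system. If $b$ is a power of $p$, any tile digit set that is not a complete residue system has all its class sizes divisible by $p$.

We have not classified the tile digit sets for $b=p^2$ with $p$ odd. Our argument for $b=pq$ steers the two primary components of a path separately, and that is not possible with a single prime. The planar scalar case in [AL] is a natural starting point.

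Finally, for $s\ge4$ let $H(s)$ be the largest value of $|\det A|$ among expanding integer matrices of size at most $s$ with no Haar basis. Theorem 1.4 gives
$$\lfloor\tfrac12\log_2(2s)\rfloor\le H(s)<4\sqrt s\,\log_2(4s).$$
We do not know the true order of growth of $H$.

## References

[AH] L.-X. An and T.-T. He, *Translational self-affine tiles in $\mathbb R^n$*, arXiv:2610.16340.

[AL] L.-X. An and K.-S. Lau, *Characterization of a class of planar self-affine tile digit sets*, Trans. Amer. Math. Soc. 371 (2019).

[B] C. Bandt, *Self-similar sets 5. Integer matrices and fractal tilings of $\mathbb R^n$*, Proc. Amer. Math. Soc. 112 (1991).

[dB] N. G. de Bruijn, *On the factorization of cyclic groups*, Indag. Math. 15 (1953).

[F] O. Forster, *Über die Anzahl der Erzeugenden eines Ideals in einem Noetherschen Ring*, Math. Z. 84 (1964).

[GM] K. Gröchenig and W. R. Madych, *Multiresolution analysis, Haar bases, and self-similar tilings of $\mathbb R^n$*, IEEE Trans. Inform. Theory 38 (1992).

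[HL] X.-G. He and K.-S. Lau, *Characterization of tile digit sets with prime determinants*, Appl. Comput. Harmon. Anal. 16 (2004).

[K] R. Kenyon, *Self-replicating tilings*, Contemp. Math. 135 (1992).

[LiR] Q. Li and H. Rao, *Characterization of self-affine tile digit sets on $\mathbb R^n$*, arXiv:2401.10574.

[LLR1] C.-K. Lai, K.-S. Lau and H. Rao, *Spectral structure of digit sets of self-similar tiles on $\mathbb R^1$*, arXiv:1110.6398.

[LLR2] C.-K. Lai, K.-S. Lau and H. Rao, *Classification of tile digit sets as product-forms*, arXiv:1305.0202.

[LR] K.-S. Lau and H. Rao, *On one-dimensional self-similar tilings and $pq$-tiles*, Trans. Amer. Math. Soc. 355 (2003).

[LW1] J. C. Lagarias and Y. Wang, *Integral self-affine tiles in $\mathbb R^n$. I. Standard and nonstandard digit sets*, J. London Math. Soc. (1996).

[LW2] J. C. Lagarias and Y. Wang, *Integral self-affine tiles in $\mathbb R^n$. II. Lattice tilings*, J. Fourier Anal. Appl. 3 (1997).

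[LW3] J. C. Lagarias and Y. Wang, *Haar bases for $L^2(\mathbb R^n)$ and algebraic number theory*, J. Number Theory 57 (1996); corrigendum and addendum, ibid. 76 (1999).

[P] V. Protasov, *Refinement equations with nonnegative coefficients*, J. Fourier Anal. Appl. 6 (2000).

[S] L. Streck, *On absolute continuity and maximal Garsia entropy for self-similar measures with algebraic contraction ratio*, preprint (2023).
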